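# Tate resolutions, sheaf cohomology and the Beilinson monad from one short exact sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eisenbud, Fløystad and Schreyer proved that the linear strands of the Tate resolution of a coherent sheaf on projective space are its cohomology modules. They also proved that the Beilinson monad can be read off from this resolution. We prove both theorems by one elementary argument. A short exact sequence shows that the linear strands are the cohomology of a complex of Koszul cycles. Sheafifying this statement gives the monad theorem, and taking global sections gives the cohomology theorem.

## 1. The theorems

Let $K$ be any field. Let $W$ be a vector space with basis $x_0,\dots,x_n$ in degree $1$, and let $V$ be its dual, with dual basis $v_0,\dots,v_n$ in degree $-1$. Put $S=\operatorname{Sym}W$, $E=\bigwedge V$ and $\mathbf P=\operatorname{Proj}S$. Tensor products are over $K$. Upper indices are cohomological degrees and lower indices are internal degrees.

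**Free modules and linear parts.** The module $\omega=\operatorname{Hom}_K(E,K)=\bigwedge W$, on which $V$ acts by contraction, is free of rank one over $E$. So every graded free $E$-module has the form $\omega\otimes N=\operatorname{Hom}_K(E,N)$. Here $N=\bigwedge^0W\otimes N$ is its *socle*, the subspace killed by $V$.

Giving an $E$-linear map $\omega\otimes N\to\omega\otimes N'$ is the same as giving its composite with the projection to $N'$, that is, a family of $K$-linear maps
$$\textstyle\bigwedge^pW\otimes N\to N' \qquad (p\ge 0).$$
The $p$-th component records the terms of the matrix that lie in $\bigwedge^pV$. The map is *minimal* if its $0$-th component vanishes. Equivalently, it kills the socle; equivalently, its image lies in $V(\omega\otimes N')$. Its *linear part* is obtained by keeping only the component $p=1$. Doing this to every differential of a minimal complex $T$ gives $\operatorname{lin}T$.

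For a graded $S$-module $M$, the complex $\mathbf R(M)$ has $e$-th term $\omega\otimes M_e$. The only component of its differential is the multiplication $W\otimes M_e\to M_{e+1}$.

**Tate resolutions.** By a *Tate resolution* we mean a minimal exact complex $(T,\partial)$ of finitely generated graded free $E$-modules. Let $\mathcal F=\widetilde M$ with $M$ finitely generated. We call $T$ a *Tate resolution of $\mathcal F$* if it agrees with $\mathbf R(M)$ in all large cohomological degrees.

Such a $T$ exists. Up to signs and regrading, $\mathbf R(M)$ is the Koszul complex of $M$, whose homology $\operatorname{Tor}^S(K,M)$ is finite-dimensional. So $\mathbf R(M)$ is exact in all degrees $\ge r$, for some $r$. Keep these terms and splice on a minimal free resolution of the cycles in degree $r$. The splicing map is minimal because these cycles are boundaries in $\mathbf R(M)$. This is the complex $\mathbf T(\mathcal F)$ of [EFS].

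The main theorem of that paper is the following.

> **Theorem A** ([EFS, Theorem 4.1]). *Let $T$ be a Tate resolution of a coherent sheaf $\mathcal F$ on $\mathbf P$. Then*
> $$\operatorname{lin}T\;\cong\;\bigoplus_j\mathbf R\Big(\bigoplus_{a\in\mathbf Z}H^j(\mathcal F(a))\Big)[-j].$$
> *In particular $T^e\cong\bigoplus_j\operatorname{Hom}_K\big(E,H^j(\mathcal F(e-j))\big)$, where $H^j(\mathcal F(e-j))$ has internal degree $e-j$.*

For the second main theorem of [EFS], put $\delta=\sum_i x_i\otimes v_i$. Recall that
$$\Omega^p(p)=\ker\Big(\delta:\mathcal O\otimes{\textstyle\bigwedge^p}W\to\mathcal O(1)\otimes{\textstyle\bigwedge^{p-1}}W\Big),$$
which is zero unless $0\le p\le n$. Define a complex of sheaves by
$$\Omega(T)^e=\ker\big(\delta:\mathcal O\otimes T^e_0\to\mathcal O(1)\otimes T^e_{-1}\big).$$
This replaces each summand $\omega(p)$ of $T$ by $\Omega^p(p)$, and each matrix entry by the corresponding contraction. So it is the complex $\Omega(T)$ of [EFS, §6].

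> **Theorem B** ([EFS, Theorem 6.1]). *With $T$ as in Theorem A, the complex $\Omega(T)$ has cohomology $\mathcal F$ in degree $0$ and is exact elsewhere.*

## 2. Earlier proofs, and what is new

The theorems refine work of Bernstein–Gel'fand–Gel'fand [BGG] and Beilinson [Be]. I know of the following proofs.

* **Eisenbud–Fløystad–Schreyer** [EFS] deduce Theorem A from local duality and their reciprocity theorem. Reciprocity rests on the adjunction between the BGG functors, a spectral sequence, and a homological perturbation lemma. Theorem B takes a further double complex argument.
* **Fløystad** [Fl, Theorem 3.3.1] applies Koszul duality to the derived functor of twisted global sections.
* **Coandă** [Co, Theorems 10 and 12] gives a quick proof by comparing morphisms in the homotopy category over $E$ with morphisms in the derived category of $\mathbf P$. The comparison takes two dévissages and the computation of $\operatorname{Ext}_E(K,K)$. The linear maps and the monad each need an additional argument.
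* **Eisenbud–Schreyer** [ES] and **Eisenbud–Erman–Schreyer** [EES], in more general settings, obtain the terms of $T$ by taking cohomology of Beilinson monads. The monad theorem must be established first.
* **Brown–Erman** [BE, Theorems 3.3 and 3.7] construct the Tate resolution as a Fourier–Mukai transform, from which the formula for its terms follows easily. This seems to me the simplest earlier approach. The work lies in passing from a Čech model to a minimal one, and in identifying the result with the complex defined by syzygies. They recover the sheaf using a resolution of the diagonal.

The new ingredient here is **Proposition 1**, which I have not found in the literature, together with the deduction of both theorems from it. The proposition holds for every Tate resolution and involves no sheaves. Its proof is one connecting homomorphism, which identifies the terms of $T$ and the linear maps at the same time.

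The resulting proof works directly with the given complex $T$, so there is no second model to minimize or to compare with $T$. It needs no total complex, spectral sequence, perturbation lemma, derived category, duality theorem or resolution of the diagonal. It does not use Serre's vanishing theorem either. Besides the elementary properties of sheafification, it uses only these textbook facts.

1. The Koszul complex $(S\otimes\bigwedge W,\delta)$ is a resolution of $K$.
2. $H^0(\mathcal O(m))=S_m$ for $m\ge0$. The sheaf $\mathcal O(m)$ is *acyclic* (has no higher cohomology) for $m\ge-n$. Cohomology on $\mathbf P$ vanishes above degree $n$. See [Ha, III.5.1 and III.2.7].
3. Acyclic resolutions compute sheaf cohomology, compatibly with maps of resolutions [Ha, III.1.2A].

Two ideas are borrowed. The description of $\Omega(T)$ as a kernel appears in [Co], and the idea of taking sections of a monad with acyclic terms is from [ES]. Also, the quasi-isomorphisms obtained by sheafifying Proposition 1(ii) are known as the "twist and shift formula" of [EES]. No result of these papers or of [EFS] is used below.

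## 3. The linear strands are the cohomology of the Koszul cycles

Let $T$ be any Tate resolution, and write each $T^e$ as $\omega\otimes\operatorname{soc}T^e$. Put
$$N^j_a=(\operatorname{soc}T^{a+j})_a,\qquad N^j=\bigoplus_aN^j_a .$$
For $x\in W$ and $h\in N^j_a$, let $h_x\in T^{a+j}_{a+1}$ denote the element $x\otimes h$ of $\bigwedge^1W\otimes N^j_a$. Thus $v\,h_x=v(x)h$ for $v\in V$. Since $\partial h=0$, the element $\partial h_x$ is killed by $V$, and we can define
$$x*h=\partial h_x\in N^j_{a+1}.$$
These maps are exactly the components $p=1$ of $\partial$. So Theorem A says that $N^j$, with the multiplication $*$, is the $S$-module $\bigoplus_aH^j(\mathcal F(a))$.

The operator $\delta=\sum x_i\otimes v_i$ on $S\otimes T$ preserves total internal degree and commutes with $\partial$. For each $d\in\mathbf Z$, define a complex $B_d$ of graded $S$-modules by
$$B_d^j=\ker\big(\delta:S\otimes T^{d+j}_d\to S\otimes T^{d+j}_{d-1}\big),$$
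with differential $(-1)^d\partial$. The sign matters only in part (ii) below.

**Proposition 1.** *The multiplication $*$ makes each $N^j$ a graded $S$-module. For every $d$:*

(i) *there are isomorphisms of graded $S$-modules $\iota_d:H^j(B_d)\to N^j_{\ge d}$;*

(ii) *under these isomorphisms, the inclusions $N^j_{\ge d+1}\subset N^j_{\ge d}$ are induced by a map of complexes $\theta:B_{d+1}\to B_d$.*

*Proof.* (i) The module $B^j_d$ vanishes in degrees below $d$. In degree $d$ it consists of the elements of $T^{d+j}_d$ killed by all $v_i$. By minimality $\partial$ kills these, so
$$H^j(B_d)_d=N^j_d. \tag{1}$$

Each $(S\otimes T^e,\delta)$ is a direct sum of Koszul complexes. Its boundaries are therefore exactly its cycles lying in $S_{>0}\otimes T^e$. This gives short exact sequences, compatible with $\partial$:
$$0\longrightarrow B_{d+1}^{j-1}\longrightarrow S\otimes T^{d+j}_{d+1}\overset{\delta}{\longrightarrow}(B_d^j)_{>d}\longrightarrow0. \tag{2}$$
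As $j$ varies, the middle terms form an exact complex, because $T$ is exact. Hence the connecting homomorphism is an isomorphism of graded $S$-modules:
$$c:H^j(B_d)_{>d}\overset{\sim}{\longrightarrow}H^j(B_{d+1}),\qquad c[\delta t]=[\partial t].$$
Using (1), define $\iota_d$ in degree $a\ge d$ to be the bijection
$$c^{\,a-d}:H^j(B_d)_a\overset{\sim}{\longrightarrow}H^j(B_a)_a=N^j_a .$$

Suppose $\iota_d(z)=h\in N^j_a$, and let $x\in W$. In $S\otimes T$ we have $\delta(1\otimes h_x)=\sum_i x_i\otimes v_i(x)h=x\otimes h$. Since $c$ is $S$-linear,
$$\iota_d(xz)=c[x\otimes h]=c[\delta(1\otimes h_x)]=\partial h_x=x*h .$$
So $\iota_d$ carries multiplication by $x$ to the map $h\mapsto x*h$. As $d$ is arbitrary, $*$ is an $S$-module structure on $N^j$, and (i) follows.

(ii) As $T_{d+1}$ is an exact complex of vector spaces, it has a $K$-linear homotopy $s$ with $\partial s+s\partial=1$. Extend $s$ to $S\otimes T_{d+1}$ and put $\theta=\delta s:B^j_{d+1}\to B^j_d$. On $B_{d+1}$ we have $\partial\theta+\theta\partial=\delta=0$, so $\theta$ is a map of complexes. For a cycle $z$ we get $c[\theta z]=[\partial sz]=[z]$. Therefore $\iota_d[\theta z]=\iota_{d+1}[z]$. ∎

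## 4. A standard lemma

A *monad for $\mathcal G$* will mean a complex of coherent sheaves, possibly unbounded, that has cohomology $\mathcal G$ in degree $0$ and is exact elsewhere. The following lemma is well known; we include its proof for completeness.

**Lemma 2.** (a) *The sheaf $\Omega^p(p+m)$ is acyclic for all $p$ and all $m\ge0$.*

(b) *If $\mathcal B$ is a monad for $\mathcal G$ with acyclic terms, then $H^j(\Gamma\mathcal B)\cong H^j(\mathcal G)$ for all $j\in\mathbf Z$, naturally for maps of such monads.*

*Proof.* A sheaf with a left resolution by acyclic sheaves is acyclic. Indeed, for $i>0$ its $H^i$ equals $H^{i+n}$ of its $n$-th syzygy sheaf, which is zero.

(a) For $p=0$ the sheaf is $\mathcal O(m)$. For $1\le p\le n$, the Koszul complex gives a left resolution by sums of $\mathcal O(m-1),\dots,\mathcal O(m+p-n-1)$. All these twists are at least $-n$.

(b) For $j\le0$, the cokernel $\mathcal C^j$ of $\mathcal B^{j-1}\to\mathcal B^j$ has a left resolution by terms of $\mathcal B$, so it is acyclic. Hence $\Gamma$ preserves the exactness of $\cdots\to\mathcal B^{-1}\to\mathcal B^0\to\mathcal C^0\to0$. The projection of $\mathcal B$ onto the complex
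$$0\to\mathcal C^0\to\mathcal B^1\to\mathcal B^2\to\cdots$$
therefore induces a quasi-isomorphism on global sections. This last complex is an acyclic resolution of $\mathcal G$, and it is functorial in $\mathcal B$. ∎

## 5. Proof of Theorems A and B

Now let $T$ be a Tate resolution of $\mathcal F=\widetilde M$, and let $\mathcal B_d$ be the sheafification of $B_d$.

**Sheafify.** Fix $j$. For large $a$, the module $T^{a+j}=\omega\otimes M_{a+j}$ has its socle in degree $a+j$. So in large degrees $N^j$ vanishes if $j\ne0$, and $N^0$ is the $S$-module $M$. Sheafification is exact and depends only on large degrees. By Proposition 1(i), *every $\mathcal B_d$ is a monad for $\mathcal F$*. Since $\mathcal B_0=\Omega(T)$, this proves Theorem B.

**Take sections.** Let $a\ge d$. Then $\mathcal B_d(a)$ is a monad for $\mathcal F(a)$, with terms
$$\mathcal B^j_d(a)=\ker\big(\delta:\mathcal O(a-d)\otimes T^{d+j}_d\to\mathcal O(a-d+1)\otimes T^{d+j}_{d-1}\big).$$
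By left exactness of $\Gamma$, we have $\Gamma\mathcal B_d(a)=(B_d)_a$. A summand of $T^{d+j}$ of rank one with socle in degree $d-p$ contributes $\Omega^p(p+a-d)$ to this kernel. So the terms are acyclic by Lemma 2(a). Proposition 1(i) and Lemma 2(b) now give
$$N^j_a\;\cong\;H^j(B_d)_a\;=\;H^j\big(\Gamma\mathcal B_d(a)\big)\;\cong\;H^j(\mathcal F(a))\qquad(a\ge d). \tag{3}$$

It remains to apply the naturality in Lemma 2(b) to two maps of monads.

* Multiplication by $x\in W$ is a map $\mathcal B_d(a)\to\mathcal B_d(a+1)$ inducing $x:\mathcal F(a)\to\mathcal F(a+1)$. So the isomorphisms (3) are $S$-linear.
* By Proposition 1(ii), $\theta$ induces the identity on $\mathcal F$, and on $N^j_a$ for $a\ge d+1$. So the isomorphisms (3) do not depend on $d$.

Thus (3) defines isomorphisms of graded $S$-modules $N^j\cong\bigoplus_{a\in\mathbf Z}H^j(\mathcal F(a))$. Since $\operatorname{lin}T=\bigoplus_j\mathbf R(N^j)[-j]$ by the definition of $*$, this proves Theorem A. ∎

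Together, the theorems give Beilinson's monad, with terms
$$\Omega(T)^e=\bigoplus_jH^j(\mathcal F(e-j))\otimes\Omega^{j-e}(j-e).$$
They also show that its linear components are the multiplication maps on cohomology.

**Example.** For $\mathcal F=\mathcal O$ on $\mathbf P^1$, the Tate resolution is
$$\cdots\to\omega(3)^2\to\omega(2)\to\omega\to\omega(-1)^2\to\cdots,\qquad T^0=\omega .$$
Here $B_1=[S(-2)\to S(-1)^2]$ resolves $S_{\ge1}$, and $B_0=S$. The complex $B_{-2}=[S(1)^2\to S(2)]$ has $H^0=S$ and $H^1=K(2)$. The latter is $H^1(\mathcal O(-2))$, placed in degree $-2$.

## 6. Complements

This section is not needed for Theorems A and B. It shows that Proposition 1 also gives two further known results. One is the version of Theorem A for complexes, as in [Co]. The other is the eventual exactness of linear parts, [EFS, Theorem 3.1], for graded modules.

**Corollary 3.** *Let $T$ be any Tate resolution.*

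(a) *The complex $\Omega(T)$ is bounded, and $N^j\cong\bigoplus_a\mathbb H^j(\Omega(T)(a))$ as $S$-modules, where $\mathbb H$ denotes hypercohomology.*

(b) *The complex $\operatorname{lin}T$ is exact in large cohomological degrees. Consequently, the linear part of the minimal injective or free resolution of a finitely generated graded $E$-module is eventually exact.*

*Proof.* We first show that each $B_d$ is bounded. A nonzero element of highest degree in $T^e$ is not in $VT^e$, so it is not a boundary. By exactness it has nonzero image in $VT^{e+1}$. Thus $T^{e+1}$ has nonzero elements of higher degree. A nonzero element of lowest degree in $T^e$ lies in the socle, so it equals $\partial t$ for some $t$, and $t$ is not in the socle. Thus $T^{e-1}$ has nonzero elements of lower degree.

Unless $T=0$, the highest and lowest degrees of $T^e$ therefore increase strictly with $e$. So each $B_d$ is a bounded complex of finitely generated $S$-modules.

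(a) By Proposition 1(ii), the maps $\theta$ sheafify to quasi-isomorphisms. They identify the hypercohomology modules of every $\mathcal B_d$ with those of $\mathcal B_0=\Omega(T)$. A bounded complex of acyclic sheaves computes its hypercohomology by global sections. The paragraph "Take sections" now applies with this fact in place of Lemma 2(b).

(b) By Proposition 1(i), the module $\bigoplus_jN^j_{\ge0}\cong\bigoplus_jH^j(B_0)$ is finitely generated. For large $e$, the module $T^e$ lies in nonnegative degrees. In that range $\operatorname{lin}T$ agrees with the finite sum $\bigoplus_j\mathbf R(N^j_{\ge0})[-j]$, which is eventually exact by §1.

A minimal injective resolution $I^0\to I^1\to\cdots$ agrees from $I^1$ onward with a Tate resolution, obtained by splicing on a minimal free resolution of $\ker(I^1\to I^2)$. This proves the claim for injective resolutions. The claim for free resolutions follows by applying $\operatorname{Hom}_K(-,K)$. ∎
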